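\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ltx}{L^2_{t,x}}
\newcommand{\Linf}{L^\infty_{t,x}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Solitary waves outside an obstacle]{A fixed point construction of solitary waves of any nonzero velocity for the focusing Schr\"odinger equation outside an obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

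\begin{document}

\begin{abstract}
We give a short proof of a theorem of O.\,Landoulsi: outside a strictly convex obstacle in $\R^3$, the focusing $L^2$-supercritical Schr\"odinger equation has a solution converging exponentially to a solitary wave with any prescribed nonzero velocity. We invert the linearized equation in a space with an exponential weight in time, whose rate is selected by the analytic Fredholm theorem, and then apply the contraction principle once. Modulation, coercivity, conservation laws, Strichartz estimates, extraction of subsequences and Brouwer's theorem are not needed. The same proof covers every smooth compact obstacle and every bound state, and gives convergence in $H^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Theta\subset\R^3$ be a smooth compact obstacle and $\Omega=\R^3\setminus\Theta$. This paper concerns the Dirichlet problem
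\begin{equation}
\label{NLS}\tag{NLS$_\Omega$}
\begin{cases}
i\partial_t u+\Delta u=-|u|^{p-1}u & \text{in } [T_0,+\infty)\times\Omega,\\
u=0 & \text{on } [T_0,+\infty)\times\partial\Omega,
\end{cases}
\end{equation}
for a complex-valued unknown $u$. The range of main interest is $\frac73<p<5$, which lies strictly between the mass-critical and the energy-critical exponents.

Given $\omega>0$, a \emph{bound state} is a nonzero solution of
\begin{equation}
\label{eqQ}
-\Delta Q_\omega+\omega Q_\omega=|Q_\omega|^{p-1}Q_\omega,\qquad Q_\omega\in H^1(\R^3,\C).
\end{equation}
The positive radial one is the \emph{ground state}. To a bound state and a velocity $v\in\R^3$ corresponds the solitary wave
\begin{equation*}
H(t,x)=e^{i\varphi(t,x)}Q_\omega(x-tv),\qquad \varphi(t,x)=\tfrac12\,x\cdot v-\tfrac14|v|^2t+\omega t .
\end{equation*}
It solves the equation on $\R\times\R^3$ but violates the boundary condition. If $v\neq0$, the violation is exponentially small for large $t$, and the following theorem says that it can be corrected.

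\begin{theo}
\label{main}
Let $2<p<5$, $\omega>0$ and $v\in\R^3\setminus\{0\}$. Let $\Theta$ be any smooth compact obstacle and $Q_\omega$ any bound state. Let $\Psi\in C^\infty(\R^3)$ vanish near $\Theta$ and equal $1$ outside a ball. Then for every $\delta\in(0,1)$ there are $T_0>0$ and $r_\omega\in C([T_0,+\infty),H^2\cap H^1_0(\Omega))$ such that
\[
u(t,x)=e^{i\varphi(t,x)}Q_\omega(x-tv)\Psi(x)+r_\omega(t,x)
\]
solves \eqref{NLS} and
\[
\|r_\omega(t)\|_{H^1_0(\Omega)}\le\|r_\omega(t)\|_{H^2(\Omega)}\le e^{-\delta\sqrt\omega|v|t}\qquad\forall t\ge T_0 .
\]
\end{theo}

\begin{rem}
For $\frac73<p<5$, a strictly convex obstacle and the ground state, with the $H^1_0$ bound for some $\delta>0$, this is the main result of O.\,Landoulsi \cite[Theorem 1.1]{La21}. Our purpose is to simplify its proof. The greater generality costs no additional argument.
\end{rem}

The theorem is motivated by scattering theory. R.\,Killip, M.\,Visan and X.\,Zhang \cite{KVZ} (for $p=3$) and K.\,Yang \cite{Ya} (for $\frac73<p<5$) obtained scattering outside a strictly convex obstacle below the Euclidean ground state threshold. It was observed in \cite{La21} that solitary waves with $|v|\to0$ show this threshold to be optimal. Small velocities are therefore the important case.

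The proof in \cite{La21} follows the scheme of F.\,Merle \cite{Me}, Y.\,Martel and F.\,Merle \cite{MM}, and R.\,C\^ote, Y.\,Martel and F.\,Merle \cite{CMM}. One solves the equation backward from times $T_n\to+\infty$. Bounds uniform in $n$ come from modulation, a coercive functional and a topological choice of the final data. The passage to the limit requires a Cauchy theory in $H^s(\Omega)$ with $s<1$, which is where convexity enters. The same scheme has since been applied to $L^2$-subcritical multi-solitons outside an obstacle \cite{La25}, and to the cubic equation with a potential by L.\,Baker, X.\,Li and J.\,Murphy \cite{BLM}. These last authors point out that the functional of \cite{La21} contains the momentum, which is not conserved in $\Omega$, and that they found no treatment there of the resulting boundary terms. This question does not arise below, since we use no conservation law.

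Large velocities are easier. For them, \cite{La21} also gives a contraction argument, valid for any obstacle and bound state, in which the linearized potential is a small perturbation. On $\R^d$, high speed is exploited similarly by R.\,C\^ote and S.\,Le Coz \cite{CL} and by S.\,Le Coz, D.\,Li and T.-P.\,Tsai \cite{LLT}. We show that a contraction argument works at every nonzero speed once the potential is included in the operator to be inverted.

\medskip
\noindent\textbf{Sketch of the proof of Theorem \ref{main}.}
Write $r_\omega=e^{-\gamma t}h$ with $\gamma>0$. The linear part of the equation for $h$ is $P+V$, where
\begin{equation}
\label{PV}
P=i\partial_t+\Delta-i\gamma,\qquad V=F'(H),\qquad F(z)=|z|^{p-1}z .
\end{equation}
The source term is small if $\gamma<\sqrt\omega|v|$, so all we need is a right inverse of $P+V$. With the obstacle but no potential, Duhamel's formula provides one. With the potential but no obstacle, the equation is autonomous in the frame of the soliton. The Fourier transform in time then inverts it, provided the line $\re z=\gamma$ avoids the spectrum of the linearized operator, and this excludes only countably many $\gamma$. We join the two inverses by a cutoff of large radius that travels with the soliton. The error is small by local smoothing on $\R^3$.

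The tools are classical. Choosing an exponential weight that avoids a discrete spectrum goes back to S.\,Agmon and L.\,Nirenberg \cite{AN}; see also \cite{LM}, and \cite{RT} for resolvent bounds on vertical lines in the study of solitary waves. The smoothing estimate is due to S.\,Agmon \cite{Ag}; see \cite{KPV} for its time-dependent form. The way the two inverses are joined is a linear version of the inner--outer gluing of \cite{dPKW}. Obtaining $H^2$ bounds from one time derivative is a device of T.\,Kato \cite{Ka}. The contribution of this paper is to combine them into Proposition \ref{mainprop}, which replaces the whole backward-in-time scheme.

In Section \ref{S2} we state that proposition and deduce Theorem \ref{main} from it. Section \ref{S3} proves the proposition. Appendix \ref{App} contains proofs of two known facts, the decay of bound states and Agmon's estimate. No result of \cite{La21} is used.

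\medskip
\noindent\textbf{Notation.}
We regard $F$ as a map from $\R^2$ to $\R^2$. Since $p>2$, it is of class $C^2$ and $|F^{(j)}(z)|\le C|z|^{p-j}$ for $j\le2$. Thus $V(t,x)$ is an $\R$-linear map of $\C$, and operators built from $V$ are $\R$-linear. We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $C_b$ for bounded continuous functions. Equations are understood in the sense of distributions. The symbol $\Delta$ carries no boundary condition, while $\Delta_D$ is the Dirichlet Laplacian on $D=\Omega$ or $\R^3$. It is self-adjoint with domain $H^2\cap H^1_0(D)$, and its graph norm is equivalent to the $H^2$ norm. Constants $C$ may depend on $p,\omega,Q_\omega,v,\Theta,\Psi$ and on the rates $\gamma,\kappa$, but not on the parameters $T_0$, $\eta$, $\rho$ below.

\section{Construction of the solution assuming the linear estimate}
\label{S2}

\subsection{Properties of bound states}

\begin{lem}[Exponential decay]
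\label{decay}
A bound state is of class $C^2$. For every $\kappa\in(0,\sqrt\omega)$ and $|\alpha|\le2$, it satisfies $|\partial^\alpha Q_\omega(x)|\le Ce^{-\kappa|x|}$.
\end{lem}

The proof is recalled in Appendix \ref{App}. We need no other information on $Q_\omega$. Since $\varphi$ is linear and $p>2$, the lemma gives
\begin{equation}
\label{HV}
\sum_{|\alpha|\le2}|\partial_{t,x}^\alpha H|+|V|+|\partial_tV|\le Ce^{-\kappa|x-tv|}\qquad\text{on }\R\times\R^3 .
\end{equation}

\subsection{The linearized equation and the nonlinear term}
For $D=\Omega$ or $\R^3$, we use the Banach spaces
\begin{align*}
Y(D)&=H^1(\R,L^2(D)), & \|f\|_Y&=\|f\|_{\Ltx}+\|\partial_tf\|_{\Ltx},\\
X(D)&=Y(D)\cap C_b(\R,H^2(D)), & \|h\|_X&=\|h\|_Y+\sup_{t\in\R}\|h(t)\|_{H^2}.
\end{align*}
Time ranges over the whole line, and no boundary condition is built into $X(D)$. The Sobolev embeddings give $Y(D)\subset C_b(\R,L^2(D))$ and $X(D)\subset L^\infty(\R\times D)$. The Leibniz rule gives
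\begin{equation}
\label{mult}
\|cf\|_Y\le\big(\|c\|_{\Linf}+\|\partial_tc\|_{\Linf}\big)\|f\|_Y .
\end{equation}

The main step is the following statement on the operators \eqref{PV}. It is proved in Section \ref{S3}.

\begin{prop}[Linear estimate]
\label{mainprop}
There is a countable set $\Gamma$ with the following property. For every $\gamma\in(0,+\infty)\setminus\Gamma$, there are $T_1>0$ and a bounded $\R$-linear operator $\cS:Y(\Omega)\to X(\Omega)$ such that, for all $f\in Y(\Omega)$,
\[
(P+V)\cS f=f\quad\text{in }\R\times\Omega,\qquad (\cS f)(t)\in H^1_0(\Omega)\quad\forall t\ge T_1 .
\]
\end{prop}

The nonlinear part of the equation is
\[
N(h)=e^{\gamma|t|}\Big(F\big(H+e^{-\gamma|t|}h\big)-F(H)\Big)-Vh,\qquad N(0)=0 .
\]
Only positive times matter in the end. We write $|t|$ so that the next lemma holds on the whole line.

\begin{lem}
\label{nonlin}
For every $\varepsilon>0$ there is $\eta\in(0,1]$ such that
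\[
\|N(h_1)-N(h_2)\|_Y\le\varepsilon\|h_1-h_2\|_X
\]
for all $h_1,h_2\in X(\Omega)$ of norm at most $\eta$.
\end{lem}

\begin{proof}
We have $N(h_1)-N(h_2)=\int_0^1B_\lambda\,(h_1-h_2)\,d\lambda$, where
\[
B_\lambda=F'(H+k_\lambda)-F'(H),\qquad k_\lambda=e^{-\gamma|t|}\big(\lambda h_1+(1-\lambda)h_2\big).
\]
Here $\|k_\lambda\|_{\Linf}+\|\partial_tk_\lambda\|_{\Ltx}\le C\eta$, and
\[
\partial_tB_\lambda=\big(F''(H+k_\lambda)-F''(H)\big)\partial_tH+F''(H+k_\lambda)\,\partial_tk_\lambda .
\]
The functions $H,\partial_tH$ are bounded, and $F',F''$ are uniformly continuous on bounded sets. Hence $|B_\lambda|\le\mu(\eta)$ and $|\partial_tB_\lambda|\le\mu(\eta)+C|\partial_tk_\lambda|$, where $\mu(\eta)\to0$ as $\eta\to0$. It follows that
\[
\|B_\lambda\,(h_1-h_2)\|_Y\le2\mu(\eta)\|h_1-h_2\|_Y+C\eta\|h_1-h_2\|_{\Linf}\le\varepsilon\|h_1-h_2\|_X
\]
for small $\eta$, uniformly in $\lambda$.
\end{proof}

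\subsection{Fixed point argument}

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{mainprop}]
Since $v\ne0$ and $\Gamma$ is countable, we can fix $\gamma\notin\Gamma$ and $\kappa$ with
\[
\delta\sqrt\omega|v|<\gamma<\kappa|v|<\sqrt\omega|v| .
\]
Let $\cS$ and $T_1$ be given by Proposition \ref{mainprop}, and let $T_0\ge T_1$.

\smallskip
\noindent\emph{Step 1: The source term.}
Fix $\theta\in C^\infty(\R)$ with $\theta=0$ on $(-\infty,-1]$ and $\theta=1$ on $[0,+\infty)$. Set
\[
\sigma=cH,\qquad c(t,x)=\theta(t-T_0)\,e^{\gamma t}\,(\Psi(x)-1).
\]
From $(i\partial_t+\Delta)H=-F(H)$ we get $P\sigma=(Pc)H+2\nabla c\cdot\nabla H-cF(H)$. The function $c$ and each of its derivatives are $O(e^{\gamma t})$. They vanish unless $t\ge T_0-1$ and $x$ lies in a fixed ball, and on this ball the right side of \eqref{HV} is $O(e^{-\kappa|v|t})$. Therefore
\begin{equation}
\label{source}
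\|\sigma\|_X+\|(P+V)\sigma\|_Y\le Ce^{-(\kappa|v|-\gamma)T_0}.
\end{equation}

\smallskip
\noindent\emph{Step 2: Contraction.}
Take $\eta$ from Lemma \ref{nonlin} with $\varepsilon=1/(4\|\cS\|)$. By \eqref{source}, we can fix $T_0$ so large that $\|\sigma\|_X\le\eta/2$ and $\|\cS(P+V)\sigma\|_X\le\eta/4$. On the closed ball $\{\|h\|_X\le\eta/2\}$ of $X(\Omega)$, the map
\[
\Phi(h)=-\cS\big((P+V)\sigma+N(\sigma+h)\big)
\]
satisfies $\|\Phi(h)\|_X\le\eta/4+\eta/4$ and is $\frac14$-Lipschitz. It thus has a fixed point $h$ in this ball. By Proposition \ref{mainprop}, $h(t)\in H^1_0(\Omega)$ for $t\ge T_0$, and
\begin{equation}
\label{eqh}
(P+V)(\sigma+h)+N(\sigma+h)=0\qquad\text{in }\R\times\Omega .
\end{equation}

\smallskip
\noindent\emph{Step 3: Conclusion.}
For $t\ge T_0$, put $r_\omega=e^{-\gamma t}h$ and
\[
u=\Psi H+r_\omega=H+e^{-\gamma t}(\sigma+h).
\]
Then $u,r_\omega\in C([T_0,+\infty),H^2\cap H^1_0(\Omega))$ and $\|r_\omega(t)\|_{H^2}\le e^{-\gamma t}\le e^{-\delta\sqrt\omega|v|t}$. Finally, \eqref{eqh} and the definition of $N$ give
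\[
(i\partial_t+\Delta)u=-F(H)+e^{-\gamma t}P(\sigma+h)=-F(H)-\big(F(u)-F(H)\big)=-F(u).
\]
In particular $u\in C^1([T_0,+\infty),L^2(\Omega))$, and $u$ is a strong solution of \eqref{NLS}.
\end{proof}

\section{Proof of the linear estimate}
\label{S3}

We treat the obstacle and the potential separately, and then combine the two solutions.

\subsection{The equation without potential}

\begin{lem}
\label{duhamel}
Let $\gamma>0$ and $D=\Omega$ or $\R^3$. The formula
\[
(G_Df)(t)=i\int_0^{+\infty}e^{-\gamma s}e^{-is\Delta_D}f(t+s)\,ds
\]
defines a bounded operator $G_D:Y(D)\to X(D)$. Moreover $PG_Df=f$, and $(G_Df)(t)\in H^1_0(D)$ for all $t$.
\end{lem}

\begin{proof}
The group $e^{-is\Delta_D}$ is unitary. By the Minkowski and Cauchy--Schwarz inequalities, $G_D$ is bounded from $\Ltx$ to $\Ltx\cap C_b(\R,L^2)$. It commutes with time translations. So, for $f\in Y(D)$, both $a=G_Df$ and $\partial_ta=G_D\partial_tf$ have norm at most $C\|f\|_Y$ in $\Ltx\cap C_b(\R,L^2)$. In the identity
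\[
e^{-\gamma s}e^{-is\Delta_D}a(t+s)=a(t)-i\int_0^se^{-\gamma s'}e^{-is'\Delta_D}f(t+s')\,ds',
\]
both $a(t+s)$ and the right side are differentiable in $L^2$ at $s=0$. Hence so is $e^{-is\Delta_D}a(t)$, which means that $a(t)\in H^2\cap H^1_0(D)$. Differentiating gives $Pa=f$. Thus $\Delta_Da=f-i\partial_ta+i\gamma a$ has norm at most $C\|f\|_Y$ in $C_b(\R,L^2)$.
\end{proof}

\subsection{The equation without obstacle}
We use the weights
\[
m(x)=\langle x\rangle^{3/4},\qquad w(t,x)=m(x-tv).
\]
The exponent must exceed $\frac12$ for the next lemma, and must be less than $1$ for \S\ref{gluing}.

\begin{lem}[Agmon's estimate]
\label{agmon}
Let $\zeta\in\C\setminus\R$, $mg\in L^2(\R^3)$ and $q=(-\Delta-\zeta)^{-1}g$. Then, with an absolute constant $C$,
\[
\|m^{-1}\nabla q\|_{L^2}\le C\|mg\|_{L^2},\qquad(|\zeta|-2)\,\|m^{-1}q\|^2_{L^2}\le C\|mg\|^2_{L^2}.
\]
\end{lem}

See Appendix \ref{App} for the proof. We also use the analytic Fredholm theorem \cite[Theorem VI.14]{RS} in the following form. Let $K(z)$ be an analytic family of compact operators on a Hilbert space, defined on a connected open subset of $\C$. If $I+K(z)$ is invertible at one point, then it is invertible outside a discrete subset.

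\begin{lem}
\label{whole}
There is a countable set $\Gamma$ such that the following holds for $\gamma\in(0,+\infty)\setminus\Gamma$. If $wg\in Y(\R^3)$, the equation $(P+V)b=g$ has a unique solution $b\in L^2(\R\times\R^3)$, and
\[
\|b\|_X+\|w^{-1}\nabla b\|_Y\le C\|wg\|_Y .
\]
\end{lem}

\begin{proof}
\emph{Step 1: The frame of the soliton.}
Write $b=e^{i\varphi}\tilde b(t,x-tv)$ and $g=ie^{i\varphi}\tilde g(t,x-tv)$. Identify $\C$ with $\R^2$, so that multiplication by $i$ becomes the matrix $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Since $F(e^{i\varphi}z)=e^{i\varphi}F(z)$, the equation $(P+V)b=g$ becomes the real system
\begin{equation}
\label{system}
(\partial_t-\gamma+\cL)\tilde b=\tilde g,\qquad \cL=J(-\Delta+\omega)+W,\quad W=-JF'(Q_\omega).
\end{equation}
The matrix $W$ does not depend on $t$ and decays exponentially. In Steps 2 and 3 we let $\cL$ act on $\C^2$-valued functions, and $i$ is the scalar of $\C^2$.

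\smallskip
\noindent\emph{Step 2: Choice of $\gamma$.}
Let $\Pi_\pm$ be the orthogonal projections of $\C^2$ onto $\ker(J\mp i)$. For $\re z>0$,
\[
R_0(z):=\big(J(-\Delta+\omega)-z\big)^{-1}=\sum_\pm\mp i\,(-\Delta-\zeta_\pm)^{-1}\Pi_\pm,\qquad\zeta_\pm=-\omega\mp iz .
\]
As $|\im\zeta_\pm|=\re z$, the norm of $R_0(z)$ on $L^2$ is at most $1/\re z$. On $L^2(\R^3,\C^2)$, consider
\[
K(z)=mWR_0(z)m^{-1},\qquad\re z>0 .
\]
This family is analytic. Each $K(z)$ is compact by Rellich's theorem, because $R_0(z)$ maps $L^2$ to $H^2$ and $mW$ is bounded and tends to $0$ at infinity. Since $m^2W$ is bounded, the second estimate of Lemma \ref{agmon} shows that $\|K(z)\|\to0$ as $|z|\to\infty$. By the analytic Fredholm theorem, $I+K(z)$ is invertible outside a discrete, hence countable, subset of the half-plane. Let $\Gamma$ be the set of real parts of its points, and fix $\gamma>0$ outside $\Gamma$. On the line $\re z=\gamma$, the inverse $(I+K(z))^{-1}$ is continuous and tends to $I$ at infinity, so it is bounded.

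Let $\re z=\gamma$ and $mf\in L^2(\R^3,\C^2)$. A function $q\in L^2$ solves $(\cL-z)q=f$ if and only if $q=R_0(z)m^{-1}k$ for some $k\in L^2$ with $(I+K(z))k=mf$. (For the direct implication, take $k=m(f-Wq)$.) There is thus exactly one such solution,
\[
q=R_0(z)m^{-1}(I+K(z))^{-1}mf .
\]
By the bound on $R_0(z)$ and the first estimate of Lemma \ref{agmon},
\begin{equation}
\label{line}
\|q\|_{L^2}+\|m^{-1}\nabla q\|_{L^2}\le C\|mf\|_{L^2},\qquad\text{uniformly for }\re z=\gamma .
\end{equation}

\smallskip
\noindent\emph{Step 3: Solution in $L^2$.}
In this step we only assume $wg\in\Ltx$. Take the Fourier transform in $t$, with dual variable $\tau$. For $\tilde b\in\Ltx$, the system \eqref{system} is equivalent to the equation of Step 2 with $z=\gamma-i\tau$, for almost every $\tau$. The solution operator of Step 2 is continuous in $\tau$. By \eqref{line} and Plancherel's theorem, \eqref{system} has a unique solution $\tilde b\in L^2(\R\times\R^3,\C^2)$. Its complex conjugate is also a solution, so $\tilde b$ is $\R^2$-valued. Returning to the original frame, we obtain a unique solution $b\in\Ltx$ of $(P+V)b=g$, and
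\begin{equation}
\label{L2}
\|b\|_{\Ltx}+\|w^{-1}\nabla b\|_{\Ltx}\le C\|wg\|_{\Ltx}.
\end{equation}

\smallskip
\noindent\emph{Step 4: Regularity.}
Now let $wg\in Y(\R^3)$. For $0<s\le1$, the difference quotient $d_sb=s^{-1}(b(\cdot+s)-b)$ in time belongs to $\Ltx$ and solves
\[
(P+V)d_sb=d_sg-(d_sV)\,b(\cdot+s).
\]
We have $|\partial_tw|\le Cw$, so $w(t+s,x)$ and $w(t,x)$ are comparable. Hence $\|w\,d_sg\|_{\Ltx}\le C\|wg\|_Y$, and $|w\,d_sV|\le C$ by \eqref{HV}. Applying \eqref{L2} to $b$ and to $d_sb$, and letting $s\to0$, we get
\[
\|b\|_Y+\|w^{-1}\nabla b\|_Y\le C\|wg\|_Y .
\]
In particular, $Pb=g-Vb$ has norm at most $C\|wg\|_Y$ in $Y(\R^3)$. The operator $P$ is injective on $L^2(\R\times\R^3)$, since its symbol $-\tau-|\xi|^2-i\gamma$ does not vanish. Therefore $b=G_{\R^3}(g-Vb)$, and Lemma \ref{duhamel} gives the bound in $X(\R^3)$.
\end{proof}

\begin{rem}
This lemma is the reason why neither modulation nor a topological argument appears. The eigenvalue $0$ of $\cL$, produced by the symmetries, is off the line $\re z=\gamma$. A real eigenvalue $e_0>\gamma$ leads to a scalar equation $\alpha'+(e_0-\gamma)\alpha=\beta$, whose $L^2$ solution is found by integrating from $-\infty$ instead of $+\infty$. The Fourier transform makes this choice for all modes at once, so we never have to identify them.
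\end{rem}

\subsection{Gluing argument}
\label{gluing}

\begin{proof}[Proof of Proposition \ref{mainprop}]
Let $\Gamma$ and $\gamma$ be as in Lemma \ref{whole}. Given $f\in Y(\Omega)$, let $a=G_\Omega f$. Extend $Va$ by zero to $\R\times\R^3$, which is harmless because the norm of $Y$ involves no space derivative. By \eqref{HV} and \eqref{mult}, $\|wVa\|_Y\le C\|a\|_Y$. Let $b$ be the solution of
\[
(P+V)b=-Va\qquad\text{in }\R\times\R^3
\]
given by Lemma \ref{whole}. Then $a$ and $b$ depend $\R$-linearly on $f$, and
\begin{equation}
\label{ab}
\|a\|_{X(\Omega)}+\|b\|_{X(\R^3)}+\|w^{-1}\nabla b\|_{Y(\R^3)}\le C\|f\|_Y .
\end{equation}

Fix a real function $\chi_0\in C^\infty(\R^3)$ with $\chi_0=1$ for $|x|\le1$ and $\chi_0=0$ for $|x|\ge2$. For $\rho\ge1$, set
\[
\chi(t,x)=\chi_0\Big(\frac{x-tv}{\rho}\Big),\qquad\cS_\rho f=a+\chi b\quad\text{on }\R\times\Omega .
\]
The operator $\cS_\rho:Y(\Omega)\to X(\Omega)$ is bounded by \eqref{ab}. Since $\chi$ is real, it commutes with $V$, and we find $(P+V)\cS_\rho f=f+\cE_\rho f$ with
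\[
\cE_\rho f=(1-\chi)V\,a+(i\partial_t\chi+\Delta\chi)\,b+2\,(w\nabla\chi)\cdot(w^{-1}\nabla b).
\]
The three coefficients $(1-\chi)V$, $i\partial_t\chi+\Delta\chi$ and $w\nabla\chi$, together with their time derivatives, are $O(\rho^{-1/4})$ uniformly on $\R\times\R^3$. For the first one this follows from \eqref{HV}. For the other two, each derivative of $\chi$ is $O(\rho^{-1})$, and $w+|\partial_tw|\le C\rho^{3/4}$ on the support of $\chi$. By \eqref{mult} and \eqref{ab},
\[
\|\cE_\rho f\|_Y\le C\rho^{-1/4}\|f\|_Y .
\]
Fix $\rho$ such that $C\rho^{-1/4}\le\frac12$. Then $I+\cE_\rho$ is invertible on $Y(\Omega)$, and $\cS=\cS_\rho(I+\cE_\rho)^{-1}$ is a bounded right inverse of $P+V$.

It remains to check the boundary condition. Since $v\ne0$, there is $T_1>0$ such that $\chi(t,\cdot)$ vanishes near $\Theta$ for $t\ge T_1$. For these times $a(t)+\chi(t)b(t)\in H^1_0(\Omega)$, whatever $f$ is. As $\cS$ and $\cS_\rho$ have the same range, the proof is complete.
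\end{proof}

\appendix
\section{Proof of two classical results}
\label{App}

\begin{proof}[Proof of Lemma \ref{decay}]
By elliptic regularity, every solution of \eqref{eqQ} is of class $C^2$ and tends to $0$ at infinity together with its derivatives of order at most $2$; see \cite[Theorem 8.1.1]{Ca}. Choose $A>0$ such that $\omega-|Q_\omega|^{p-1}\ge\kappa^2$ for $|x|\ge A$. Then choose $C>0$ such that $U=|Q_\omega|-Ce^{-\kappa|x|}\le0$ for $|x|\le A$. If $U$ were positive somewhere, it would attain a positive maximum at a point where $|x|>A$ and $Q_\omega\neq0$. At this point
\[
\Delta|Q_\omega|\ge\frac{\re(\overline{Q_\omega}\,\Delta Q_\omega)}{|Q_\omega|}\ge\kappa^2|Q_\omega|,\qquad\Delta e^{-\kappa|x|}\le\kappa^2e^{-\kappa|x|},
\]
so $\Delta U\ge\kappa^2U>0$, which is impossible. Thus $|Q_\omega|\le Ce^{-\kappa|x|}$. The bounds on the derivatives follow from the interior Schauder estimates on unit balls, applied to the linear equation $\Delta Q_\omega=(\omega-|Q_\omega|^{p-1})Q_\omega$, whose coefficient is bounded and Lipschitz.
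\end{proof}

\begin{proof}[Proof of Lemma \ref{agmon}]
Take the Fourier transform in $(x_2,x_3)$, with dual variable $\xi'$. The equation becomes $(-\partial_{x_1}^2+k^2)\hat q=\hat g$, where $k^2=|\xi'|^2-\zeta$ and $\re k>0$. Hence $\hat q$ is the convolution in $x_1$ of $\hat g$ with $e^{-k|x_1|}/(2k)$. The derivative of this kernel is bounded by $\frac12$, so
\[
|\partial_{x_1}\hat q(x_1,\xi')|^2\le\frac14\Big(\int_\R|\hat g(y,\xi')|\,dy\Big)^2\le C\int_\R\langle y\rangle^{3/2}|\hat g(y,\xi')|^2\,dy .
\]
Multiply by $\langle x_1\rangle^{-3/2}$ and integrate in $(x_1,\xi')$. By Plancherel's theorem,
\[
\|\langle x_1\rangle^{-3/4}\partial_{x_1}q\|_{L^2}\le C\|\langle x_1\rangle^{3/4}g\|_{L^2}.
\]
Since $\langle x_1\rangle\le\langle x\rangle$ and the three coordinates play the same role, the first estimate follows.

For the second one, multiply $-\Delta q-\zeta q=g$ by $m^{-2}\bar q$ and integrate by parts. Using $|\nabla m^{-2}|\le2m^{-2}$ and $m\ge1$, we obtain
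\begin{align*}
|\zeta|\,\|m^{-1}q\|_{L^2}^2&\le\|m^{-1}\nabla q\|_{L^2}^2+\big(2\|m^{-1}\nabla q\|_{L^2}+\|g\|_{L^2}\big)\|m^{-1}q\|_{L^2}\\
&\le2\|m^{-1}\nabla q\|_{L^2}^2+\|g\|_{L^2}^2+2\|m^{-1}q\|_{L^2}^2 ,
\end{align*}
and we conclude by the first estimate.
\end{proof}

\end{document}
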